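\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}

\title[Recovering two-orthogonal decompositions]{Recovering two-orthogonal
decompositions via best rank-one approximations}
\author{Claude}
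\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular value decomposition of a matrix can be found one term at a time,
by subtracting best rank-one approximations. We show that this procedure also
recovers a sum of rank-one tensors that are pairwise orthogonal in two factors,
provided that each term outweighs all later terms together. This gives a short
proof of the theorem of Ribot, Horobet, Seigal, and Turatti that the
two-orthogonal variety in $(\R^n)^{\otimes d}$ has dimension at least
$n^{d-1}+d\binom n2$. The proof uses no Jacobian, no flattenings, and no
genericity argument. It applies to every family of two-orthogonal
decompositions and shows that each has its expected dimension. We also prove
the other three main theorems of these authors, replacing the computation behind
their $2\times2\times2$ identifiability theorem by linear algebra.
\end{abstract}

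\maketitle

\section{Introduction}

A matrix with distinct singular values determines its singular value
decomposition. One way to see this is greedy: the leading term is the only best
rank-one approximation, and after it is subtracted the same is true of the next
term. For tensors, greedy subtraction can increase the rank~\cite{SC10}. It does
recover a decomposition whose summands are orthogonal in every
factor~\cite{ZG01}. Such decompositions are called odeco, and their uniqueness
gives the dimension of the odeco variety~\cite{BDHR17}.

A sum of rank-one tensors in $\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ is
\emph{two-orthogonal} if any two summands are orthogonal in at least two
factors, which may depend on the pair. The condition goes back
to~\cite{VNVM14}. Ribot, Horobet, Seigal, and Turatti~\cite{RHST24} studied the
Zariski closure $W_r$ of the set of such sums with at most $r$ terms, and the
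\emph{two-orthogonal variety} $W=\overline{\bigcup_r W_r}$. Whether greedy
subtraction recovers a two-orthogonal sum depends on its coefficients.

\begin{Example}\label{ex:intro}
Let $e_0,e_1$ be the standard basis of $\R^2$, and consider
\[
\T=\lambda_1\,e_0\otimes e_0\otimes e_0+\lambda_2\,e_0\otimes e_1\otimes e_1
+\lambda_3\,e_1\otimes e_0\otimes e_1+\lambda_4\,e_1\otimes e_1\otimes e_0 .
\]
For $\lambda=(1,1,1,1)$ we have
$\T=\frac12(e_0+e_1)^{\otimes3}+\frac12(e_0-e_1)^{\otimes3}$, as noted
in~\cite[Section~2.2]{RHST24}. Each of these two terms is closer to $\T$ than
any of the four original summands. For $\lambda=(8,4,2,1)$, we will see that
greedy subtraction returns the four summands in order.
\end{Example}

To bound a dimension from below, we may restrict the coefficients to any
nonempty open set. Our approach is to make them decrease quickly.

There are four main theorems in~\cite{RHST24}. We prove all of them, and keep
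their numbering. The first two explain the definition and bound the number of
summands. Their original proofs are already brief. We condense those proofs and
claim no new idea for them.

\begin{restatable}{Theorem}{thmorder}\label{thm:order}
A decomposition $\T=\sum_{i=1}^r x_i$ into rank-one tensors is two-orthogonal
if and only if, for every $j$ and every
$\sI\subseteq\{1,\dots,r\}\setminus\{j\}$, the summand $x_j$ is a critical
rank-one approximation of $\T-\sum_{i\in\sI}x_i$.
\end{restatable}

\begin{restatable}{Theorem}{thmlength}\label{thm:length}
The longest two-orthogonal decompositions in
$\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ have $N=\min_k\prod_{l\neq k}n_l$
summands. Consequently, $W=W_N$.
\end{restatable}

The third is the dimension theorem, which is our main subject.

\begin{restatable}{Theorem}{thmdim}\label{thm:dim}
For all $n,d\geq2$, the two-orthogonal variety in $(\R^n)^{\otimes d}$
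satisfies
\[
\dim W\geq n^{d-1}+d\binom n2 .
\]
\end{restatable}

The proof in~\cite{RHST24} parametrizes a family of decompositions by a Latin
hypercube and rational charts for orthogonal bases. It computes the Jacobian,
and bounds its rank using $n-1$ cells at pairwise Hamming distance at least
three, which are constructed according to the parities of $n$ and~$d$. More
recently, Ribot~\cite{Rib26} analyzed the decompositions that use one orthogonal
basis per factor, through singular value decompositions of flattenings. He
proved their generic uniqueness and found the dimension of their variety, which
implies Theorem~\ref{thm:dim}. Recovering the bases from flattenings takes
spectral theory, together with a genericity argument to separate the singular
values.

Our proof replaces these steps by the one-line inequality~\eqref{eq:pair}. The
inequality itself is known from Derksen~\cite[Section~4]{Der16}. He proves a
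uniqueness theorem under the hypothesis that it holds for all the summands
jointly, which already fails for the four summands in Example~\ref{ex:intro}.
What we add is that the inequality for pairs suffices when each coefficient
exceeds the sum of the later ones. This is the condition that makes greedy
decoding work for the knapsacks of Merkle and Hellman~\cite{MH78}.

The fourth theorem was proved in~\cite{RHST24} by solving for all six singular
vector tuples on each irreducible component of $W$. We use the flattening method
of~\cite{DDV00,Rib26} instead, and solve no polynomial system.

\begin{restatable}{Theorem}{thmunique}\label{thm:unique}
In $(\R^2)^{\otimes3}$, every tensor in a Zariski open dense subset of $W$ has
exactly one two-orthogonal decomposition, up to the order of the summands.
\end{restatable}

Our proof of Theorem~\ref{thm:dim} gives more than the bound. Let $C_r$ be the
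set of $r$-tuples of rank-one tensors of norm one that are pairwise orthogonal
in at least two factors.

\begin{restatable}{Theorem}{thmexpected}\label{thm:expected}
For every nonempty semialgebraic set $F\subseteq C_r$, the tensors
$\sum_{i=1}^r\lambda_iu_i$ with $\lambda\in\R^r$ and $(u_1,\dots,u_r)\in F$ form
a set of dimension exactly $r+\dim F$. In particular,
$\dim W=\max_{1\le r\leq N}(r+\dim C_r)$.
\end{restatable}

Section~\ref{sec:decomp} fixes notation and proves Theorems~\ref{thm:order}
and~\ref{thm:length}. Section~\ref{sec:dim} contains the whole proof of
Theorem~\ref{thm:dim}, and depends on no other result of the article. In
Section~\ref{sec:families} we deduce Theorem~\ref{thm:expected} and apply it to
two families. Section~\ref{sec:222} proves Theorem~\ref{thm:unique}.

\section{Two-orthogonal decompositions}\label{sec:decomp}

Fix $d\geq2$ and $V=\R^{n_1}\otimes\cdots\otimes\R^{n_d}$, and write
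$[r]=\{1,\dots,r\}$. A \emph{rank-one tensor} is a nonzero product
$x=x^{(1)}\otimes\cdots\otimes x^{(d)}$. It determines the line spanned by each
$x^{(k)}$. The Euclidean inner products on the factors induce an inner product
on $V$, with $\langle x,y\rangle=\prod_k\langle x^{(k)},y^{(k)}\rangle$ for
rank-one tensors. When $\|x\|=1$, we take every $x^{(k)}$ to be a unit vector.
The standard basis of $\R^n$ is $e_0,\dots,e_{n-1}$, and we also regard tensors
as multilinear forms.

\begin{Definition}
A decomposition $\T=\sum_{i=1}^rx_i$ into rank-one tensors is
\emph{two-orthogonal} if, whenever $i\neq j$, we have
$x_i^{(k)}\perp x_j^{(k)}$ for at least two values of $k$.
\end{Definition}

Equivalently, the summands remain orthogonal after any one factor is deleted:
\begin{equation}\label{eq:delete}
\prod_{l\neq k}\langle x_i^{(l)},x_j^{(l)}\rangle=0
\qquad\text{for all $i\neq j$ and all $k\in[d]$.}
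\end{equation}

\begin{Definition}
A \emph{critical rank-one approximation} of $\sS\in V$ is a critical point of
$x\mapsto\|\sS-x\|^2$ on the manifold of rank-one tensors.
\end{Definition}

\thmorder*
\begin{proof}
Differentiating in each vector $x^{(k)}$ shows that $x$ is critical for $\sS$
exactly when
\[
(\sS-x)(x^{(1)},\dots,x^{(k-1)},\,\cdot\,,x^{(k+1)},\dots,x^{(d)})=0
\qquad\text{for all }k.
\]
These equations are linear in the residual $\sS-x$. For $x=x_j$, the residuals
in the statement are the subsums of $\sum_{i\neq j}x_i$. They all satisfy the
equations if and only if each single $x_i$ with $i\neq j$ does. For the residual
$x_i$, the left side is the nonzero vector $x_i^{(k)}$ times the product
in~\eqref{eq:delete}.
\end{proof}

\thmlength*
\begin{proof}
Assume that $n_d$ is the largest $n_k$. By~\eqref{eq:delete}, deleting the last
factor turns the summands into nonzero orthogonal vectors in a space of
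dimension $N$, so $r\leq N$. Conversely, there are $N$ tuples $(i_1,\dots,i_d)$
with $0\leq i_k<n_k$ and $i_1+\dots+i_d\equiv0\pmod{n_d}$. No two differ in just
one position, so the sum of the corresponding tensors
$e_{i_1}\otimes\cdots\otimes e_{i_d}$ is two-orthogonal.
\end{proof}

\section{Dimension of the two-orthogonal variety}\label{sec:dim}

We prove Theorem~\ref{thm:dim} by giving an injective map into $W$. We use the
basic properties of dimension from~\cite[Section~2.8]{BCR98}: a semialgebraic
set has the dimension of its Zariski closure, a semialgebraic map cannot raise
dimension, and an injective semialgebraic map preserves it.

Call an ordered decomposition $\T=\sum_{i=1}^rx_i$ \emph{steep} if
$\|x_i\|>\sum_{j>i}\|x_j\|$ for all $i$.

\begin{Lemma}\label{lem:steep}
A tensor has at most one steep two-orthogonal decomposition.
\end{Lemma}
\begin{proof}
Let $\T=\sum_{i=1}^r\lambda_iu_i$ be one, with $r\geq1$, $\lambda_i>0$, and
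$\|u_i\|=1$. Let $v$ be a rank-one tensor of norm one, and put
$a_{ik}=|\langle u_i^{(k)},v^{(k)}\rangle|\leq1$. Given $j>1$, choose two
factors $k,l$ in which $u_1$ and $u_j$ are orthogonal. Then
\begin{equation}\label{eq:pair}
|\langle u_1,v\rangle|+|\langle u_j,v\rangle|
\leq a_{1k}a_{1l}+a_{jk}a_{jl}
\leq\frac{a_{1k}^2+a_{jk}^2}{2}+\frac{a_{1l}^2+a_{jl}^2}{2}\leq1,
\end{equation}
where the last step is Bessel's inequality. If $v\neq u_1$, then
$c=\langle u_1,v\rangle<1$, and so
\[
\langle\T,v\rangle\leq c\lambda_1+(1-c)\sum_{j>1}\lambda_j
<\lambda_1=\langle\T,u_1\rangle .
\]
Thus $\T$ determines $\lambda_1$ and $u_1$, as the maximum and the only
maximizer of $v\mapsto\langle\T,v\rangle$. In particular $\T\neq0$. Subtract
$\lambda_1u_1$ and repeat until the remainder is zero.
\end{proof}

\thmdim*
\begin{proof}
Let $\sI_n=\{\bi\in(\Z/n\Z)^d\mid i_1+\dots+i_d=0\}$, listed in any fixed order.
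It has $n^{d-1}$ elements, and no two differ in just one position. Let
$\Lambda\subset\R_{>0}^{\sI_n}$ be the set of vectors in which each entry
exceeds the sum of the later ones. It is open and contains $(\dots,4,2,1)$. Let
$U$ be the set of orthogonal $n\times n$ matrices with positive diagonal. It is
an open neighborhood of the identity in $\mathrm O(n)$, so $\dim U=\binom n2$.
Define
\[
\phi:\Lambda\times U^d\to W,\qquad
\phi(\lambda,Q_1,\dots,Q_d)=\sum_{\bi\in\sI_n}\lambda_\bi\,
Q_1e_{i_1}\otimes\cdots\otimes Q_de_{i_d}.
\]
This sum is steep and two-orthogonal. By Lemma~\ref{lem:steep}, its value
determines every summand, hence every $\lambda_\bi$, and every $Q_ke_{i_k}$ up
to sign. Each column of $Q_k$ occurs in some summand because $d\geq2$, and the
positive diagonal fixes its sign. So $\phi$ is injective, and
$\dim W\geq\dim(\Lambda\times U^d)=n^{d-1}+d\binom n2$.
\end{proof}

\begin{Remark}
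For $\|v\|=1$ we have $\min_\mu\|\T-\mu v\|^2=\|\T\|^2-\langle\T,v\rangle^2$.
Hence the proof of Lemma~\ref{lem:steep} shows that, in a steep two-orthogonal
decomposition, $x_j$ is the unique best rank-one approximation of
$\T-\sum_{i<j}x_i$. This justifies the last claim of Example~\ref{ex:intro}.
\end{Remark}

\section{Families of two-orthogonal decompositions}\label{sec:families}

Lemma~\ref{lem:steep} does not ask the vectors in a factor to come from one
orthogonal basis. It therefore gives the dimension of any family.

\thmexpected*
\begin{proof}
The set is the image of $\R^r\times F$ under a polynomial map, so its dimension
is at most $r+\dim F$. Let $\Lambda\subset\R_{>0}^r$ be the open set of steep
coefficient vectors. By Lemma~\ref{lem:steep} the map is injective on
$\Lambda\times F$, which gives equality. By Theorem~\ref{thm:length}, $W$ is the
Zariski closure of the union of the sets obtained from $F=C_1,\dots,C_N$.
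\end{proof}

For the applications we need one more standard fact~\cite[Chapter~4,
\S1]{vdD98}: if all nonempty fibers of a semialgebraic map $f$ on a set $A$ have
dimension $e$, then $\dim A=\dim f(A)+e$. First, the expected dimension
in~\cite[Proposition~4.12]{RHST24} is always attained.

\begin{Corollary}
Let $\sG_1,\dots,\sG_d$ be bipartite graphs on $[r]$ such that every pair of
vertices is an edge in at least two of them. Let $\sG_k$ have $c_k$ connected
components, counting isolated vertices. The tensors
$\sum_i\lambda_iu_i\in(\R^2)^{\otimes d}$, where the $u_i$ have rank one and
$u_i^{(k)}\perp u_j^{(k)}$ for every edge $\{i,j\}$ of every $\sG_k$, form a set
of dimension $r+\sum_kc_k$.
\end{Corollary}
\begin{proof}
On a component of $\sG_k$, one unit vector in $\R^2$ can be chosen freely. It
determines the others up to sign, and they exist because $\sG_k$ is bipartite.
So the choices of unit vectors have dimension $\sum_kc_k$. They map to $C_r$
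with finite fibers, and Theorem~\ref{thm:expected} applies to the image.
\end{proof}

Second, a computer calculation in~\cite[Example~3.3]{RHST24} finds a family of
dimension $40$ in $(\R^4)^{\otimes3}$. We iterate its block structure, with no
calculation of a Jacobian.

\begin{Corollary}\label{cor:log}
If $n$ is a power of two, then $\dim W\geq n^2\left(1+\frac34\log_2n\right)$ in
$(\R^n)^{\otimes3}$.
\end{Corollary}
\begin{proof}
Let $\delta(n)$ be the dimension of $C_{n^2}$ for $(\R^n)^{\otimes3}$, so that
$\delta(1)=0$. In each factor of $(\R^{2n})^{\otimes3}$, choose an
$n$-dimensional subspace $E^{(k)}_0$ and let $E^{(k)}_1$ be its orthogonal
complement. In each of the four blocks
$E^{(1)}_a\otimes E^{(2)}_b\otimes E^{(3)}_c$ with $a+b+c$ even, choose a
two-orthogonal tuple of $n^2$ rank-one tensors of norm one. The Grassmannian has
dimension $n^2$, so these choices form a set of dimension $3n^2+4\delta(n)$.

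Concatenating the four tuples gives a point of $C_{4n^2}$. This point determines
the subspaces. Indeed, by~\eqref{eq:delete}, deleting one factor from the tuple
in a block leaves a basis of the tensor product of the other two subspaces, so
the vectors in those factors span them. Hence
$\delta(2n)\geq3n^2+4\delta(n)$. By induction
$\delta(n)\geq\frac34n^2\log_2n$, and we apply Theorem~\ref{thm:expected}.
\end{proof}

For $n=2,4,8$ this gives $7,40,208$, where Theorem~\ref{thm:dim} gives
$7,34,148$.

\section{\texorpdfstring{$2\times2\times2$}{2 x 2 x 2} tensors}\label{sec:222}

Let $V=(\R^2)^{\otimes3}$. Say that factor $k$ of a decomposition is
\emph{aligned} if the vectors $x_i^{(k)}$ are pairwise parallel or orthogonal.

\begin{Lemma}\label{lem:aligned}
Every two-orthogonal decomposition in $V$ has a set $K$ of at least two aligned
factors such that any two summands are orthogonal in exactly two factors
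from~$K$.
\end{Lemma}
\begin{proof}
With at most one summand there is nothing to prove. With two, let $K$ consist of
two factors in which they are orthogonal. Otherwise, take any three summands.
Their three pairs need six orthogonality relations, and a factor $\R^2$ supplies
at most two. So each pair has exactly two, and each factor supplies exactly two.
In each factor, one vector is then orthogonal to the other two, which are
parallel. Hence $K=\{1,2,3\}$ works.
\end{proof}

For $\T\in V$, let $M_k$ be the $2\times4$ matrix whose rows are the two slices
of $\T$ along factor $k$, and set $H_k=M_kM_k^\top-\frac12\|\T\|^2I$. This is a
traceless symmetric operator on the $k$-th factor, and its entries are
polynomials in $\T$.

\thmunique*
\begin{proof}
We show that the open set $W^\circ=\{\T\in W\mid H_k\neq0\text{ for }k=1,2,3\}$
works. Let $\T=\sum_i\lambda_iu_i\neq0$ be two-orthogonal, with $\lambda_i>0$
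and $\|u_i\|=1$. By~\eqref{eq:delete},
\begin{equation}\label{eq:gram}
H_k=\sum_i\lambda_i^2\left(u_i^{(k)}(u_i^{(k)})^\top-\tfrac12I\right).
\end{equation}
As $\lambda_1>0$ varies, each $H_k$ vanishes at most once. So $\T$ is a limit of
points of $W^\circ$, as is $0$ by scaling. Hence $W^\circ$ is Zariski dense
in~$W$.

Take $K$ from Lemma~\ref{lem:aligned}. For $k\in K$, equation~\eqref{eq:gram}
shows that every $u_i^{(k)}$ is an eigenvector of $H_k$. Orthogonal ones have
opposite eigenvalues, since $H_k$ is traceless. Let $H_K$ act on $V$ as $H_k$ in
the factors $k\in K$, and as the identity in any other factor. Any two summands
are orthogonal in exactly two factors from $K$, so they are eigenvectors of
$H_K$ with the same eigenvalue. Therefore
\begin{equation}\label{eq:closed}
\text{$\T$ and $H_K\T$ are linearly dependent for some $K$ with $|K|\geq2$.}
\end{equation}
This condition is Zariski closed, so it holds on all of $W$.

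Now let $\T\in W^\circ$. Use orthonormal bases in which
$H_k=\operatorname{diag}(h_k,-h_k)$, where $h_k\neq0$.

\emph{Existence.} By~\eqref{eq:closed}, the parity of $\sum_{k\in K}i_k$ is the
same for all nonzero entries $t_{i_1i_2i_3}$ of $\T$. If $|K|=3$, the expansion
of $\T$ in coordinates is two-orthogonal. If, say, $K=\{1,2\}$, the nonzero
terms $e_a\otimes e_b\otimes\T(e_a,e_b,\cdot)$ form a two-orthogonal
decomposition.

\emph{Uniqueness.} Take two decompositions, with sets $K$ and $K'$ from
Lemma~\ref{lem:aligned}, and let $J=K\cap K'$. Split the coordinates of $V$ into
blocks according to the indices $(i_k)_{k\in J}$. In both decompositions, the
vectors in a factor $k\in J$ are eigenvectors of $H_k$, hence multiples of $e_0$
or $e_1$. So each summand lies in one block. Since $J$ omits at most one element
of $K$ and at most one of $K'$, two summands of the same decomposition are
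orthogonal in some factor from $J$, and lie in different blocks. Thus the
summands of either decomposition are the nonzero blocks of~$\T$.
\end{proof}

\subsection*{Open questions}
Theorem~\ref{thm:expected} reduces the dimension of $W$ to the dimensions of the
sets $C_r$, which we have not determined. In particular, we do not know whether
the order $n^2\log n$ in Corollary~\ref{cor:log} is sharp.
Lemma~\ref{lem:steep} only compares steep decompositions, so it does not settle
the conjecture of~\cite{RHST24} that Theorem~\ref{thm:unique} holds in every
format.

\end{document}
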